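\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newenvironment{claimproof}[1]{\begin{proof}[Proof of Claim #1]\renewcommand{\qedsymbol}{$\triangle$}}{\end{proof}}

\title{On the existence of normal linearly Lindel\"of spaces that are not Lindel\"of}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 54D20, 54D15; Secondary: 54A25, 54A35, 03E04, 03E17}

\keywords{Linearly Lindel\"of space, normal space, Dowker space, elementary submodel, scale, dominating number, club guessing}

\begin{document}

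\begin{abstract}
A space is \emph{linearly Lindel\"of} if each of its linearly ordered open covers has a countable subcover. An old problem, publicized by M.~E.~Rudin, asks whether a normal space with this property must be Lindel\"of. Eisworth and Kojman recently obtained a counterexample from a good scale at $\aleph_\omega$. We prove that a counterexample exists whenever $\mathfrak{c}\neq\aleph_3$, with no assumption on $\aleph_\omega$. More precisely, there is one in every model of ZFC, except possibly in those where $\mathfrak{d}=\aleph_2$ and $\mathfrak{c}=\aleph_3$. We end by reducing the remaining case to a combinatorial question.
\end{abstract}

\maketitle

\section{Introduction}

Much of the work inspired by Arhangel'skii's Theorem deals with properties that fall just short of the Lindel\"of property. Bella and Spadaro \cite{BS} studied the cardinality of almost discretely Lindel\"of spaces, and stressed how hard it is to tell such properties apart from the Lindel\"of property without extra axioms. One of the problems they recall, Arhangel'skii's question on regular discretely Lindel\"of spaces, has now been answered in the negative \cite{DL}. This paper is about an older problem of the same kind.

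A space is called \emph{linearly Lindel\"of} if every open cover that is linearly ordered by inclusion has a countable subcover. Every regular discretely Lindel\"of space has this property. Mi\v{s}\v{c}enko \cite{Mi} found a Tychonoff linearly Lindel\"of space that is not Lindel\"of, and Kunen \cite{K} found locally compact ones. \emph{Is there a normal one?} Rudin \cite{R} observed in 1990 that this question was already some thirty years old, and that any example would be a Dowker space.

The first example is due to Eisworth and Kojman \cite{EK}, who build on work of Kojman and Lubitch \cite{KL} and assume that there is a good scale at $\aleph_\omega$. Their hypothesis is not a theorem of ZFC, granted large cardinals. For instance, it fails under Martin's Maximum \cite{CM}.

We remove every assumption on $\aleph_\omega$. Our main result (Theorem \ref{main}) says that a normal linearly Lindel\"of non-Lindel\"of space exists unless $\mathfrak{d}=\aleph_2$ and $\mathfrak{c}=\aleph_3$. The principal step, Theorem \ref{large}, covers all models in which $\mathfrak{d}>\aleph_1$ and $\mathfrak{c}>\aleph_3$. Theorem \ref{filter} takes care of $\mathfrak{d}=\aleph_1$ and of $\mathfrak{d}=\mathfrak{c}$. This stops short of a ZFC example: we have not been able to decide the case $\mathfrak{d}=\aleph_2$, $\mathfrak{c}=\aleph_3$, and we discuss it in Section \ref{OAE}.

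Like Kunen's examples, ours arise from the removal of a single point. We start from a family of elementary submodels, viewed as a subspace of a Cantor cube, and delete its largest member. Normality and the linear Lindel\"of property are then easy, provided that the whole family is Lindel\"of, and this is where the work lies. In Theorem \ref{large} we show that a failure of the Lindel\"of property would partition a compact metric space into closed sets in such a way that there are at least $\mathfrak{c}$ pieces and at most $\aleph_3$ pieces.

All spaces are Hausdorff. Throughout the paper $\mu=\aleph_\omega$ and $\lambda=\aleph_{\omega+1}$. A \emph{scale} is a sequence $\langle f_\alpha:\alpha<\lambda\rangle$ that is increasing and cofinal, modulo finite sets, in a product of infinitely many of the $\omega_n$. An ordinal $\delta$ of uncountable cofinality is \emph{good} if there are a cofinal set $C\subset\delta$ of order type $\cf\delta$ and $k<\omega$ such that $\langle f_\gamma(n):\gamma\in C\rangle$ is strictly increasing for all $n\geq k$. The scale is \emph{good} if all points of uncountable cofinality in some club are good. We will quote the following two theorems.

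\begin{theorem}[Eisworth and Kojman \cite{EK}] \label{ek}
If there is a good scale at $\aleph_\omega$, then there is a normal linearly Lindel\"of space that is not Lindel\"of.
\end{theorem}

\begin{theorem}[Shelah \cite{S}; see also \cite{AM}, \cite{Ei} and \cite{SV}] \label{sh} {\ }
\begin{enumerate}
\item If $\cf([\mu]^\omega,\subset)>\lambda$, then there is a good scale at $\aleph_\omega$.
\item For every scale there is a club of $\lambda$ all of whose points of cofinality at least $\omega_4$ are good.
\item There is a sequence $\langle C_\alpha:\alpha<\omega_3,\ \cf\alpha=\omega_1\rangle$, where $C_\alpha$ is a club of $\alpha$ of order type $\omega_1$, such that every club of $\omega_3$ contains some $C_\alpha$.
\end{enumerate}
\end{theorem}

We also use freely the fact that $\cf([\omega_n]^{\leq\omega_k},\subset)=\omega_n$ for $k<n<\omega$. An elementary submodel $M$ is \emph{$\omega$-covering} if each countable subset of $M$ lies in a countable element of $M$. By the fact just recalled, for $1\leq n<\omega$ every set of size $\omega_n$ is contained in an $\omega$-covering model of size $\omega_n$.

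A filter $F$ on $\omega$ is always proper and contains the cofinite sets. It is a \emph{P-filter} if for any $A_j\in F$ ($j<\omega$) there is $A\in F$ with every $A\setminus A_j$ finite. It is \emph{rapid} if for each $g\in\omega^\omega$ there is $A\in F$ with $|A\cap g(l)|\leq l$ for all $l$. A \emph{P-point} is an ultrafilter that is a P-filter.

\section{The main results}

In view of Theorem \ref{ek} and Theorem \ref{sh} (1), we only need a construction under the assumption
\begin{equation*} \tag{$*$}
\cf([\mu]^\omega,\subset)=\lambda,
\end{equation*}
which is in force until the end of the proof of Theorem \ref{filter}. It allows us to fix a cofinal family $\{a_\zeta:\zeta<\lambda\}$ in $[\lambda]^\omega$. We also fix a bijection $e_\zeta:\omega_n\to\zeta$ whenever $\omega_n\leq\zeta<\omega_{n+1}$.

\begin{definition}
A set $z\subset\mu$ is \emph{stable} if:
\begin{enumerate}
\item $\omega_3\subset z$, every $\omega_n$ belongs to $z$, and $z$ is closed under successors;
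\item $z\cap\zeta=e_\zeta[z\cap\omega_n]$ whenever $\zeta\in z\cap[\omega_n,\omega_{n+1})$;
\item $z$ contains the supremum of each of its countable subsets that is bounded in $\mu$.
\end{enumerate}
\end{definition}

Intersections and increasing $\omega_1$-unions of stable sets are stable. For $k\geq 3$, each subset of $\mu$ of size $\omega_k$ lies in a stable set of size $\omega_k$. The next lemma consists of two classical arguments; for the first, compare \cite{Ba}.

\begin{lemma} \label{stable}
Let $z$ and $z'$ be stable and let $k\geq3$.
\begin{enumerate}
\item If $z\cap\omega_k=z'\cap\omega_k$ and $\sup(z\cap\omega_n)=\sup(z'\cap\omega_n)$ for all $n>k$, then $z=z'$.
\item If $z\cap\omega_k$ is unbounded in $\omega_k$, then $\omega_k\subset z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $n\geq k$ and $z\cap\omega_n=z'\cap\omega_n$. The ordinal $\rho=\sup(z\cap\omega_{n+1})$ has uncountable cofinality, and both $z\cap\rho$ and $z'\cap\rho$ are unbounded and closed under countable suprema. Hence $z\cap z'$ is cofinal in $\rho$. For $\zeta\in z\cap z'\cap[\omega_n,\rho)$ we have $z\cap\zeta=e_\zeta[z\cap\omega_n]=z'\cap\zeta$. So $z\cap\omega_{n+1}=z'\cap\omega_{n+1}$.

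(2) Use induction on $k$. If $z\cap\omega_{k+1}$ is unbounded, then $|z\cap\zeta|=\omega_k$ for some $\zeta\in z\cap[\omega_k,\omega_{k+1})$. Thus $|z\cap\omega_k|=\omega_k$, and so $\omega_k\subset z$. It follows that $\zeta\subset z$ for all $\zeta\in z\cap[\omega_k,\omega_{k+1})$.
\end{proof}

Each of our two constructions begins with the choice of a sequence $\langle b_\beta:\beta<\lambda\rangle$ of countable subsets of $\mu$. We then let $\Sk$ denote the Skolem hull in $H(\theta)$, for a large regular $\theta$, with a well-ordering and with constants for all the sequences fixed up to that point.

\begin{definition}
A \emph{hull} is a set $x\subset\lambda$ such that $\omega_3\subset x$, $\Sk(x)\cap\lambda=x$, and $x$ contains the supremum of each of its countable subsets. The largest hull, $\lambda$ itself, is denoted by $\infty$. A family $L$ of hulls with $\infty\in L$ is:
\begin{enumerate}
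\item \emph{coded} if $b_\beta\subset x\in L$ implies $\beta\in x$;
\item \emph{rich} if each $\zeta<\lambda$ belongs to some member of $L\setminus\{\infty\}$.
\end{enumerate}
We give $L$ the topology that it inherits from $2^\lambda$.
\end{definition}

If $x$ is a hull, then $x\cap\mu$ is stable, and $\beta\in x$ implies $b_\beta\subset x$. Therefore a member $x$ of a coded family is determined by $x\cap\mu$.

\begin{theorem} \label{transfer}
Let $L$ be a coded, rich, Lindel\"of family of hulls. Then $X=L\setminus\{\infty\}$ is normal and linearly Lindel\"of, but not Lindel\"of.
\end{theorem}

\begin{proof}
Put $V_\zeta=\{x\in L:\zeta\in x\}$. A hull containing $\zeta$ includes $a_\zeta$. So the clopen sets $V_\zeta$ form a local base at $\infty$, and any countably many of them include a single one. By richness, the open cover $\{L\setminus V_\zeta:\zeta<\lambda\}$ of $X$ has no countable subcover.

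For $m\geq4$ let $X_m=\{x\in L:\omega_m\not\subset x\}$. Since $L$ is coded, $X$ is the increasing union of the $X_m$. By Lemma \ref{stable} (2), if $x\in X_m$ and $n\geq m$, then $x\cap\omega_n$ is bounded in $\omega_n$.

If $X$ were not linearly Lindel\"of, it would have an increasing cover $\{U_i:i<\kappa\}$ by proper open subsets, with $\kappa$ regular and uncountable. Choose $x_i\in X\setminus U_i$. There is $\eta<\mu$ such that $\eta\notin x_i$ for $\kappa$ many $i$. For $\kappa>\mu$ this is the pigeonhole principle. For $\kappa<\mu$, find $m$ such that $\omega_m>\kappa$ and $x_i\in X_m$ for $\kappa$ many $i$, and take a large enough $\eta<\omega_m$. But $L\setminus V_\eta$ is a Lindel\"of subspace of $X$, so it lies in a single $U_i$, a contradiction.

As $L$ is normal, to prove that $X$ is normal it suffices to show that two closed sets $A,B\subset X$ must meet if $\infty$ is in the closure of both. There is $m$ such that $\infty$ is in the closure of both $A\cap X_m$ and $B\cap X_m$. Let $M$ be an $\omega$-covering elementary submodel of size $\omega_m$ that includes $\omega_m$ and contains all the objects under discussion. The sets
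$$E_a=\{x\in A\cap X_m\cap M:a\subset x\},\qquad a\in[M\cap\lambda]^{\leq\omega},$$
are non-empty and generate a countably complete filter. Hence some $z\in L$ is in the closure of all of them. Clearly $M\cap\lambda\subset z$.

We check by induction on $n\geq m$ that $z\cap\omega_n=M\cap\omega_n$. This is obvious for $n=m$. Let $\eta\in z\cap\omega_{n+1}$. Some $x\in X_m\cap M$ contains $\eta$, so $\eta<\zeta$ for some $\zeta\in M\cap[\omega_n,\omega_{n+1})$. Then $\eta\in e_\zeta[z\cap\omega_n]=e_\zeta[M\cap\omega_n]\subset M$.

Thus $z\cap\mu=M\cap\mu$. In particular $z\neq\infty$, and so $z\in A$. In the same way we get $z'\in B$ with $z'\cap\mu=M\cap\mu$. Since $L$ is coded, $z=z'$.
\end{proof}

A space is Lindel\"of exactly when every countably complete filter on it has a cluster point. From now on, \emph{filters on $L$ and their extensions are proper and countably complete}. The words ``almost all'' refer to the filter at hand, and a set is \emph{positive} if it meets all members of that filter. Put
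$$c(\FF)=\{\eta<\lambda:\eta\in x\text{ for almost all }x\}.$$
This is a hull. If $L$ is coded, then $b_\beta\subset c(\FF)$ implies $\beta\in c(\FF)$. We say that $\FF$ \emph{omits} $\eta$ if $\eta\notin x$ for almost all $x$, and that it \emph{decides} $\eta$ if it omits $\eta$ or $\eta\in c(\FF)$.

\begin{lemma} \label{decide}
Let $\FF$ be a filter on a family $L$ of hulls.
\begin{enumerate}
\item If $\rho\leq\lambda$ is regular and uncountable, there are an extension $\GG$ of $\FF$ and $\sigma\leq\rho$ such that $\GG$ omits all ordinals in $[\sigma,\rho)$ and $c(\GG)\cap\sigma$ is cofinal in $\sigma$.
\item For each $n$, some extension of $\FF$ decides all ordinals below $\omega_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma$ be least such that some extension $\GG$ omits all ordinals in $[\sigma,\rho)$. Hulls contain $0$ and are closed under successors, so $\sigma$ is a limit ordinal. If $\cf\sigma=\omega$, then by minimality almost all $x$ are cofinal in $\sigma$. They then contain $\sigma$, although $\sigma$ is omitted. So $\cf\sigma>\omega$.

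Let $\gamma<\sigma$. If the sets $\{x:x\cap[\gamma,\gamma')=\emptyset\}$, for $\gamma'<\sigma$, were all positive, we could add them to $\GG$, against the minimality of $\sigma$. Hence there are $\gamma=\gamma_0<\gamma_1<\dots<\sigma$ such that almost all $x$ meet every $[\gamma_j,\gamma_{j+1})$. Then $\sup_j\gamma_j\in c(\GG)\cap(\gamma,\sigma)$.

(2) There is nothing to prove for $n\leq3$. Suppose that all ordinals below $\omega_n$ are decided, and apply (1) with $\rho=\omega_{n+1}$. Given $\eta<\sigma$, pick $\zeta\in c(\GG)\cap[\omega_n,\sigma)$ above $\eta$. For almost all $x$ we have $\eta\in x$ if and only if $e_\zeta^{-1}(\eta)\in x$. So $\eta$ is decided.
\end{proof}

Say that $\FF$ is \emph{settled at $\sigma$} if it omits all ordinals in $[\sigma,\lambda)$ and $c(\FF)$ is cofinal in $\sigma$. In that case $\cf\sigma>\omega$, and every extension of $\FF$ is settled at $\sigma$. By Lemma \ref{decide} (1), it is enough to find cluster points of settled filters.

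A \emph{chain} over $\FF$ is an increasing sequence $p=\langle\GG_n:n<\omega\rangle$ of extensions of $\FF$ such that $\GG_n$ decides all ordinals below $\omega_n$. We put $y_p=\bigcup_n c(\GG_n)$. Note that $y_p\cap\omega_n=c(\GG_n)\cap\omega_n$.

\begin{lemma} \label{limit}
Let $L$ be coded, let $\FF$ be settled at $\sigma$, and let $p$ be a chain over $\FF$. Then $y_p$ is a hull and $\sup y_p=\sigma$. If $y_p\in L$, then $y_p$ is a cluster point of $\FF$.
\end{lemma}

\begin{proof}
Write $y=y_p$. Clearly $\Sk(y)\cap\lambda=y$ and $\sup y=\sigma$. Suppose that $\varepsilon\notin y$ is the supremum of a countable subset of $y$. Then $\varepsilon<\sigma$, and $\zeta=\min(y\setminus\varepsilon)$ is a limit ordinal, say of cofinality $\omega_n$. Let $\pi:\omega_n\to\zeta$ be an increasing cofinal map in $\Sk(\{\zeta\})$. By elementarity, $\pi[y\cap\omega_n]$ is cofinal in $y\cap\zeta$, that is, in $\varepsilon$. Take $m\geq n$ with $\zeta\in c(\GG_m)$. Then $\pi[y\cap\omega_n]\subset c(\GG_m)$, so $\varepsilon\in c(\GG_m)$, a contradiction.

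Now assume $y\in L$. If $\beta\in y$, then $\beta$ belongs to some $c(\GG_n)$. If $\beta\notin y$, there is $\eta\in b_\beta\setminus y$. Some $\GG_n$ omits $\eta$, and hence omits $\beta$. So every neighbourhood of $y$ belongs to some $\GG_n$.
\end{proof}

We come to the first construction. By recursion on $\beta<\lambda$, choose sets $K_{\beta,k}\subset\beta$, for $3\leq k<\omega$, such that:
\begin{enumerate}
\item[(K1)] $|K_{\beta,k}|\leq\omega_k$, $K_{\beta,k}\subset K_{\beta,k+1}$ and $\bigcup_kK_{\beta,k}=\beta$;
\item[(K2)] $\gamma\in K_{\beta,k}$ implies $K_{\gamma,k}\subset K_{\beta,k}$;
\item[(K3)] if $\cf\beta=\omega_3$, then $K_{\beta,3}$ includes a club of $\beta$.
\end{enumerate}
Call $H\subset\lambda$ \emph{$k$-homogeneous} if $\gamma\in K_{\beta,k}$ whenever $\gamma<\beta$ are in $H$. The next lemma is Shelah's club guessing argument (see \cite{AM}), which was put to a related use in \cite{KMS}.

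\begin{lemma} \label{hom}
Every subset of $\lambda$ of size $\omega_4$ has a subset of order type $\omega_1$ that is $k$-homogeneous for some $k$.
\end{lemma}

\begin{proof}
Let $B\subset\lambda$ have order type $\omega_4$ and let $\delta=\sup B$. Call a set $J$ \emph{small} if $J\subset K_{\beta,k}$ for some $\beta<\delta$ and some $k$. By (K1) and (K2), every larger $\beta$ then works too, with a suitable $k$.

Take $\langle C_\alpha\rangle$ as in Theorem \ref{sh} (3). Since $\cf\delta=\omega_4$, we can build an increasing continuous sequence $\langle\xi_i:i<\omega_3\rangle$ in $\delta$, with each $\xi_{i+1}\in B$, so that for all $\alpha$ and $i$ the following holds: if $J_{\alpha,i}=\{\xi_j:j\in C_\alpha,\ j\leq i\}$ is small, then $J_{\alpha,i}\subset K_{\xi_{i+1},k}$ for some $k$.

Let $\delta'=\sup_i\xi_i<\delta$. By (K3) there is $\alpha$ with $\{\xi_j:j\in C_\alpha\}\subset K_{\delta',3}$. Every $J_{\alpha,i}$ is then small. For $i\in C_\alpha$, let $i'$ be the next element of $C_\alpha$. There are $k$ and an uncountable $I\subset C_\alpha$ such that, for $i\in I$,
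$$J_{\alpha,i}\subset K_{\xi_{i+1},k}\qquad\text{and}\qquad\xi_{i+1}\in K_{\xi_{i'},k}\cup\{\xi_{i'}\}.$$
If $i<j$ are in $I$, then $\xi_{i'}\in J_{\alpha,j}\subset K_{\xi_{j+1},k}$, whence $\xi_{i+1}\in K_{\xi_{j+1},k}$. So $\{\xi_{i+1}:i\in I\}$ is $k$-homogeneous.
\end{proof}

\begin{theorem} \label{large}
($\mathfrak{d}>\aleph_1$ and $\mathfrak{c}>\aleph_3$). There is a coded, rich, Lindel\"of family of hulls.
\end{theorem}

\begin{proof}
For $3\leq k<n$ fix a cofinal family $\{w_{k,n}(\eta):\eta<\omega_n\}$ in $[\omega_n]^{\omega_k}$. By recursion on $\beta<\lambda$, choose ordinals $\eta(\beta,k,n)<\omega_n$ and stable sets $D_{\beta,k}$ of size $\omega_k$ such that, writing
$$w_{\beta,k,n}=w_{k,n}(\eta(\beta,k,n)),\qquad b_\beta=\{\eta(\beta,k,n):3\leq k<n\},$$
we have:
\begin{enumerate}
\item[(a)] $D_{\gamma,k}\cap\omega_n\subset w_{\beta,k,n}$ for $\gamma\in K_{\beta,k}$ and $n>k$;
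\item[(b)] $\omega_k\cup b_\beta\subset D_{\beta,k}$, and $w_{\beta,k,n}\cup\{\sup w_{\beta,k,n}\}\subset D_{\beta,k}$ for $n>k$.
\end{enumerate}
In particular, $\gamma\in K_{\beta,k}$ implies $D_{\gamma,k}\subset D_{\beta,k}$. Let $L$ be the family of all hulls $x$ such that $b_\beta\subset x$ implies $\beta\in x$. It is coded by definition.

Let us see that $L$ is rich. If $H$ is $k$-homogeneous, then $\sup w_{\beta,k,k+1}$ is strictly increasing in $\beta\in H$, so the ordinals $\eta(\beta,k,k+1)$ are distinct. By Lemma \ref{hom}, a countable set therefore includes $b_\beta$ for at most $\omega_3$ many $\beta$. The same is then true of a set of size $\omega_3$. Closing off in $\omega_1$ steps, we can put any $\zeta<\lambda$ into a member of $L$ of size $\omega_3$.

\medskip
\noindent {\bf Claim 1.} Let $x$ and $x'$ be hulls that include $b_\beta$ and satisfy $x\cap\omega_k=x'\cap\omega_k$. Then $x\cap b_\gamma=x'\cap b_\gamma$ for all $\gamma\in K_{\beta,k}$.

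\begin{claimproof}{1}
For $n>k$, the set $w=w_{\beta,k,n}$ and some bijection $\varphi:\omega_k\to w$ lie in $\Sk(b_\beta)$. So $x\cap w=\varphi[x\cap\omega_k]=x'\cap w$. Finally, $b_\gamma\cap\omega_n\subset w$.
\end{claimproof}

Suppose now that a filter $\FF$ on $L$, settled at $\sigma$, has no cluster point. Let $P$ be the set of all chains over $\FF$. It is a closed subset of a countable product of discrete spaces, and we give it the usual complete metric. By Lemma \ref{decide} (2), every finite initial part of a chain can be completed to a chain. For $\eta<\mu$, the set $\{p\in P:\eta\in y_p\}$ is clopen.

Let $p=\langle\GG_n\rangle\in P$, and suppose that $\beta<\sigma$ and $b_\beta\subset y_p$. Choose $\zeta\in c(\FF)$ and $k$ with $\beta\in K_{\zeta,k}$. Claim 1, applied to $y_p$, $c(\GG_k)$ and $b_\zeta$, gives $b_\beta\subset c(\GG_k)$. Hence $\beta\in y_p$. On the other hand $y_p\notin L$, by Lemma \ref{limit}. So there is $\beta\geq\sigma$ with $b_\beta\subset y_p$. Let $\beta(p)$ be the least one, and set $R_\beta=\{p\in P:\beta(p)=\beta\}$. These sets partition $P$.

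\medskip
\noindent {\bf Claim 2.} Each $R_\beta$ is closed and nowhere dense.

\begin{claimproof}{2}
Let $p\in\overline{R_\beta}$. Then $b_\beta\subset y_p$, so $\gamma=\beta(p)\leq\beta$. If $\gamma<\beta$, take $k$ with $\gamma\in K_{\beta,k}$, and take $q\in R_\beta$ so close to $p$ that $y_q\cap\omega_k=y_p\cap\omega_k$. By Claim 1 we get $b_\gamma\subset y_q$, contradicting $\beta(q)=\beta$. So $R_\beta$ is closed.

Let $\GG_0,\dots,\GG_n$ be an initial part of a chain. As $\beta\geq\sigma$, we have $\beta\notin c(\GG_n)$, so some $\eta\in b_\beta$ is not in $c(\GG_n)$. We may then choose $\GG_{n+1}$ so that it omits $\eta$. No chain that starts in this way is in $R_\beta$.
\end{claimproof}

\noindent {\bf Claim 3.} A compact set $C\subset P$ meets at most $\omega_3$ of the sets $R_\beta$.

\begin{claimproof}{3}
Otherwise, Lemma \ref{hom} provides a $k$-homogeneous set $H$ of order type $\omega_1$ and points $p_\alpha\in C\cap R_\alpha$ for $\alpha\in H$. Write $y_\alpha=y_{p_\alpha}$. Since $C$ is second countable, there are $\gamma<\beta$ in $H$ such that $p_\gamma$ and $p_\beta$ are condensation points of $\{p_\alpha:\alpha\in H\}$ and $y_\gamma\cap\omega_k=y_\beta\cap\omega_k$.

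The set $U=\bigcup_{\alpha\in H}D_{\alpha,k}$ is stable. Fix $n>k$. Uncountably many $\alpha\in H$ satisfy $y_\alpha\cap\omega_n=y_\beta\cap\omega_n$. For each of them $\eta(\alpha,k,n)\in y_\beta$, and so $\sup w_{\alpha,k,n}\in y_\beta\cap U$. By (a), these suprema are cofinal in $U\cap\omega_n$. Thus $\sup(y_\beta\cap U\cap\omega_n)=\sup(U\cap\omega_n)$, and the same holds for $y_\gamma$.

Now Lemma \ref{stable} (1) yields $y_\beta\cap U=y_\gamma\cap U$. Hence $b_\gamma\subset y_\beta$, which contradicts $\beta(p_\beta)=\beta$.
\end{claimproof}

The next claim adapts the known proof that an uncountable partition of the Cantor set into closed sets has at least $\mathfrak{d}$ members (compare \cite{M}).

\medskip
\noindent {\bf Claim 4.} Let $\emptyset\neq Z\subset P$, and assume that no non-empty relatively open subset of $Z$ is covered by finitely many $R_\beta$. Then there is a continuous map $\pi:2^\omega\to\overline{Z}$ such that, whenever $\Gamma\subset\lambda$ and $|\Gamma|<\mathfrak{d}$, we have $\beta(\pi(r))\notin\Gamma$ for $\mathfrak{c}$ many $r$.

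Moreover, suppose that $D\subset\mu$ and that $y_p\cap D\neq y_q\cap D$ for all $p,q\in Z$ with $\beta(p)\neq\beta(q)$. Then $\pi$ can be chosen so that $r\mapsto y_{\pi(r)}\cap D$ is one-to-one.

\begin{claimproof}{4}
For $u\in2^{<\omega}$, choose recursively $p_u\in Z$ and a clopen neighbourhood $O_u$ of $p_u$ of diameter at most $2^{-|u|}$. We require that $O_{u0}\cup O_{u1}\subset O_u$, that $p_{u0}=p_u$, and that $O_{u1}$ miss $R_{\beta(p_v)}$ whenever $|v|\leq|u|$. This is possible because the $R_\beta$ are closed. Under the additional hypothesis, we also make $O_{u0}$ and $O_{u1}$ so small that some $\eta\in D$ lies in $y_p$ for all $p$ in one of them and for no $p$ in the other. Let $\pi(r)$ be the only point of $\bigcap_nO_{r\restriction n}$. The last assertion of the claim is then clear.

Let $\mathcal{N}$ be the set of those $r\in2^\omega$ that take the value $1$ infinitely often. It is homeomorphic to $\omega^\omega$. The map $\pi$ sends $2^\omega\setminus\mathcal{N}$ into $\{p_u:u\in2^{<\omega}\}$, and it sends $\mathcal{N}$ outside of every $R_{\beta(p_u)}$. Consequently $\pi^{-1}[R_\beta]\cap\mathcal{N}$ is compact for every $\beta$. It remains to note that fewer than $\mathfrak{d}$ compact subsets of $\omega^\omega$ leave $\mathfrak{c}$ points uncovered. Indeed, some $h\in\omega^\omega$ is not pointwise below the bound of any of them, and so every function above $h$ is uncovered.
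\end{claimproof}

By Claim 2 we may apply Claim 4 to $Z=P$. We obtain a compact set $C\subset P$ such that $B=\{\beta(p):p\in C\}$ is uncountable. Let $\delta$ be the supremum of the first $\omega_1$ elements of $B$. Then $\Gamma=B\cap(\delta+1)$ has size $\aleph_1<\mathfrak{d}$. Fix $k$ such that $A=B\cap K_{\delta,k}$ is uncountable, pick $p_\gamma\in C\cap R_\gamma$ for $\gamma\in A$, and put $D=\bigcup_{\gamma\in A}b_\gamma$.

If $\gamma<\gamma'$ are in $A$, then $b_\gamma$ is included in $y_{p_\gamma}$ but not in $y_{p_{\gamma'}}$. So both hypotheses of Claim 4 hold for the set $Z$ of those $p_\gamma$ that are condensation points of $\{p_\gamma:\gamma\in A\}$. Let $\pi:2^\omega\to C$ be the resulting map. There are $\mathfrak{c}$ many $r$ with $\beta(\pi(r))>\delta$.

Fix $\beta>\delta$ and take $l\geq k$ with $\delta\in K_{\beta,l}$. Then $A\subset K_{\beta,l}$. By Claim 1, for $p\in R_\beta$ the set $y_p\cap D$ depends only on $y_p\cap\omega_l$, which takes finitely many values on the compact set $C$. Since $r\mapsto y_{\pi(r)}\cap D$ is one-to-one, only finitely many $r$ satisfy $\beta(\pi(r))=\beta$. We conclude that $|B|\geq\mathfrak{c}>\aleph_3$, and this contradicts Claim 3.
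\end{proof}

When the continuum or the dominating number is small we cannot find cluster points by counting. Instead we restrict the family of hulls, using a filter on $\omega$. The final step of the proof is modelled on the game characterizations of P-points and related filters (see \cite{La}).

\begin{theorem} \label{filter}
Suppose that there is a P-filter $F$ that is either rapid or an ultrafilter. Then there is a coded, rich, Lindel\"of family of hulls.
\end{theorem}

\begin{proof}
By $(*)$ there is a scale $\langle f_\alpha:\alpha<\lambda\rangle$ in $\prod_{n<\omega}\omega_n$. After restricting it to a club and reindexing, we may assume by Theorem \ref{sh} (2) that all points of cofinality at least $\omega_4$ are good. Let $b_\beta$ be the range of $f_\beta$, and put $f_\lambda(n)=\omega_n$.

For $\gamma\leq\delta\leq\lambda$, say that $x$ \emph{skips} $(\gamma,\delta]$ if
$$\{n:x\cap[f_\gamma(n),f_\delta(n))=\emptyset\}\in F.$$
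This property passes to subintervals and to unions of two adjacent intervals. Let $L$ be the family of all hulls $x$ for which there is a finite set $E$ of ordinals of cofinality $\omega$ such that $x$ skips $(\gamma,\delta]$ whenever $\sup x\leq\gamma<\delta\leq\lambda$ and $(\gamma,\delta]\cap E=\emptyset$.

\medskip
\noindent {\bf Claim 1.} Let $x\in L$ and $\alpha\leq\lambda$, and assume that $\alpha\notin x$ and $\sup(x\cap\alpha)<\alpha$. Then there is $\gamma<\alpha$ such that $x$ skips $(\gamma,\delta]$ for all $\delta\in[\gamma,\alpha)$, and also for $\delta=\alpha$ if $\cf\alpha\neq\omega$.

\begin{claimproof}{1}
If $x\subset\alpha$, this follows from the definition of $L$. Otherwise let $\zeta=\min(x\setminus\alpha)$ and $\gamma=\sup(x\cap\alpha)$. We show that $x$ skips $(\gamma,\alpha]$.

The ordinal $\zeta$ is a limit in which $x\cap\zeta$ is bounded, so $\kappa=\cf\zeta\geq\omega_4$. Let $\langle\gamma_i:i<\kappa\rangle\in\Sk(x)$ enumerate a set witnessing that $\zeta$ is good. Suppose that there are $\eta_n\in x\cap[f_\gamma(n),f_\alpha(n))$ for infinitely many $n$. For all large $n$ among these, there is a least $i_n$ with $f_{\gamma_{i_n}}(n)>\eta_n$, and $i_n\in x$. Then $i=\sup_ni_n\in x\cap\kappa$. So $\gamma_i\in x\cap\zeta$, and hence $\gamma_i<\gamma$. But $f_{\gamma_i}(n)>\eta_n\geq f_\gamma(n)$ for infinitely many $n$, a contradiction.
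\end{claimproof}

If $x\in L$ and $\beta\notin x$, then Claim 1 applies to $\alpha=\beta+1$. So $x$ skips $(\beta,\beta+1]$, and $b_\beta\not\subset x$. Thus $L$ is coded.

To see that $L$ is rich, let $M$ be an $\omega$-covering model of size $\omega_3$ that includes $\omega_3$ and contains a given $\zeta$. Then $x=M\cap\lambda$ is a hull. Every function in $\prod_n(x\cap\omega_n)$ has its range inside a countable element of $M$, so it is eventually dominated by some $f_\gamma$ with $\gamma\in x$. Hence $x$ skips $(\sup x,\lambda]$, and $x\in L$.

Now let $\FF$ be a filter on $L$ settled at $\sigma$.

\medskip
\noindent {\bf Claim 2.} After extending $\FF$, we can find $\sigma=\alpha_0<\dots<\alpha_r=\lambda$ such that, for each $i<r$:
\begin{enumerate}
\item[(i)] for every $\gamma\in[\alpha_i,\alpha_{i+1})$, almost all $x$ skip $(\alpha_i,\gamma]$;
\item[(ii)] if $\cf\alpha_{i+1}\neq\omega$, then almost all $x$ skip $(\gamma,\alpha_{i+1}]$ for some $\gamma<\alpha_{i+1}$ depending on $x$.
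\end{enumerate}

\begin{claimproof}{2}
Let $\sigma<\alpha\leq\lambda$. We first show that almost all $x$ satisfy the hypothesis of Claim 1 for $\alpha$. This is clear if $\cf\alpha\leq\omega$, since $\alpha$ is omitted. Suppose $\cf\alpha>\omega$. The hulls $x$ for which $x\cap\alpha$ is cofinal in $\alpha$ are closed under countable intersections. So one of them, $z$, minimizes $\sup(z\cap\omega_n)$ for all $n$ at once. For any other such $x$, Lemma \ref{stable} (1) applied to $z\cap\mu$ and $x\cap z\cap\mu$ gives $z\cap\mu\subset x$. Pick $\beta\in z\cap[\sigma,\alpha)$. As $L$ is coded, every $x\in L$ that is cofinal in $\alpha$ contains $\beta$. But $\beta$ is omitted, so almost no $x$ is cofinal in $\alpha$.

It follows that (ii) is automatic. By well-foundedness, it now suffices to find, for a given $\alpha>\sigma$, an extension of the current filter and $\alpha'\in[\sigma,\alpha)$ such that (i) holds for the pair $\alpha'<\alpha$. If $\alpha$ is a successor, take its predecessor. If $\cf\alpha=\omega$, use Claim 1 and countable completeness.

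Let $\cf\alpha>\omega$. If for some $\alpha'\in[\sigma,\alpha)$ all the sets $\{x:x\text{ skips }(\alpha',\gamma]\}$ with $\alpha'\leq\gamma<\alpha$ are positive, add them to the filter. If not, there are $\sigma=\gamma_0<\gamma_1<\dots<\alpha$ such that almost all $x$ skip none of the intervals $(\gamma_j,\gamma_{j+1}]$. This contradicts Claim 1 for the ordinal $\sup_j\gamma_j$.
\end{claimproof}

Put $I=\{i<r:\cf\alpha_{i+1}\neq\omega\}$.

\medskip
\noindent {\bf Claim 3.} Let $\GG$ extend $\FF$, let $m<\omega$, and let $\gamma_i\in[\alpha_i,\alpha_{i+1})$ for $i<r$. There are $A\in F$ and $\delta_i<\alpha_{i+1}$, for $i\in I$, with the following property. For every $s\subset A$ with $|s|\leq m$, some extension of $\GG$ omits all the elements of
$$W_s=\bigcup_{n\in s}\Big(\bigcup_{i<r}[f_{\alpha_i}(n),f_{\gamma_i}(n))\ \cup\ \bigcup_{i\in I}[f_{\delta_i}(n),f_{\alpha_{i+1}}(n))\Big).$$
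If $F$ is an ultrafilter, this can be arranged for all finite $s\subset A$.

\begin{claimproof}{3}
Let $N$ be a countable elementary submodel containing the relevant objects, and put $q=|I|(m+1)$. By Claim 2, we can choose successively $x_0,\dots,x_q\in\bigcap(\GG\cap N)$ and ordinals $\alpha_i\leq\delta_i^0\leq\dots\leq\delta_i^q<\alpha_{i+1}$, for $i\in I$, so that $x_l$ skips:
\begin{itemize}
\item $(\alpha_i,\gamma_i]$, for $i<r$;
\item $(\delta_i^l,\alpha_{i+1}]$, for $i\in I$;
\item $(\alpha_i,\delta_i^{l'}]$, for $i\in I$ and $l'<l$.
\end{itemize}
Let $\delta_i=\delta_i^q$. Take $A\in F$ that witnesses these finitely many statements, and on which $f_{\alpha_i}\leq f_{\delta_i^0}\leq\dots\leq f_{\delta_i^q}\leq f_{\alpha_{i+1}}$. For $n\in A$ and $i\in I$ define
$$v_i^l(n)=\sup\{\eta+1:\eta\in x_l\cap N\cap f_{\alpha_{i+1}}(n)\},$$
and let $u_i^l(n)$ be the least ordinal of $N$ that is at least $v_i^l(n)$. Note that $v_i^l(n)\leq f_{\delta_i^l}(n)$. Say that $n$ \emph{spoils} $l$ at $i$ if $u_i^l(n)>f_{\delta_i}(n)$.

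Each $n$ spoils at most one $l$ at a given $i$. Indeed, suppose that it spoils $l'<l$. Then $u_i^l(n)$ and $u_i^{l'}(n)$ are both equal to the least ordinal $u\in N$ above $f_{\delta_i}(n)$, and
$$N\cap v_i^l(n)=N\cap u=N\cap v_i^{l'}(n).$$
This set contains $f_{\alpha_i}(n)$. So there is $\eta\in x_l\cap N$ with $f_{\alpha_i}(n)\leq\eta<v_i^l(n)$. But then $\eta<v_i^{l'}(n)\leq f_{\delta_i^{l'}}(n)$, contrary to the choice of $A$.

Consequently each $n\in A$ spoils at most $|I|$ indices. If $s\subset A$ and $|s|\leq m$, some $l\leq q$ is spoiled by no element of $s$. If $F$ is an ultrafilter, we can shrink $A$ so that a single $l$ is spoiled by no element of $A$.

Given $s$ and such an $l$, define $W$ like $W_s$, but with $u_i^l(n)$ in place of $f_{\delta_i}(n)$. Then $W_s\subset W\in N$ and $x_l\cap N\cap W=\emptyset$. Suppose that some countable $a\subset W$ met $\GG$-almost all $x$. By elementarity we could take $a\in N$. Then $a\subset N$ and $x_l\cap a\neq\emptyset$, which is impossible. So the sets $\{x:x\cap a=\emptyset\}$, for countable $a\subset W$, are all positive. Together with $\GG$ they generate the required extension.
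\end{claimproof}

Fix a countable elementary submodel $N$ containing $F$, $\FF$, the scale and the $\alpha_i$. For $i<r$ let $\varepsilon_i=\sup(N\cap\alpha_{i+1})$, and choose a non-decreasing sequence $\langle\gamma_i^j:j<\omega\rangle$ cofinal in $N\cap[\alpha_i,\alpha_{i+1})$.

We define \emph{positions} $t=(n_0,s_0,\dots,n_{j-1},s_{j-1},n_j)$, and attach to each a filter $\GG_t\in N$ that decides all ordinals below $\omega_j$. Every $(n_0)$ is a position, with filter $\FF$. Given $t$, apply Claim 3 inside $N$ to $\GG_t$, $m=n_j$ and the ordinals $\gamma_i^j$. This yields $A_t\in F\cap N$ and ordinals $\delta_{i,t}\in N\cap\alpha_{i+1}$. The next positions are the sequences $t^\frown(s,n)$ with $n>n_j$ and $s\subset A_t\cap n$, where we also require $|s|\leq n_j$ unless $F$ is an ultrafilter. To each we attach an extension of $\GG_t$ in $N$ that omits the corresponding set $W_s$ and decides all ordinals below $\omega_{j+1}$.

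Let $A^*\in F$ be almost contained in every member of $F\cap N$. Only finitely many positions end in a given number. So there is an increasing $h\in\omega^\omega$, with $h(n)>n$, such that the following hold for every position $t$ as above and all $k\geq h(n_j)$:
\begin{itemize}
\item if $k\in A^*$, then $k\in A_t$;
\item $f_{\delta_{i,t}}(k)\leq f_{\varepsilon_i}(k)$, for $i\in I$;
\item $f_{\gamma_i^l}(k)\leq f_{\gamma_i^j}(k)$, for $i<r$ and $l\leq j$.
\end{itemize}

We claim that there are $A\in F$ with $A\subset A^*$, and $n_0<n_1<\dots$, such that $A\cap[n_j,h(n_j))=\emptyset$ for all $j$ and, unless $F$ is an ultrafilter, $|A\cap n_{j+1}|\leq n_j$. Let $k_0=0$ and $k_{l+1}=h(k_l)$, and call $[k_l,k_{l+1})$ the $l$-th block. If $F$ is an ultrafilter, choose $A$ missing all the even blocks or all the odd blocks. If $F$ is rapid, choose $A$ with $|A\cap k_{2l+2}|\leq l$ for all $l$. Then $A$ misses block $0$. Also, for each $l$ it misses some block $l'\in(l,2l+1]$, and $|A\cap k_{l'}|\leq l\leq k_l$. In both cases the $n_j$ can be chosen among the left endpoints of missed blocks.

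Put $s_j=A\cap[n_j,n_{j+1})$. Then each $(n_0,s_0,\dots,n_j)$ is a position, and the attached filters form a chain $p$. By the choice of $h$, the set $A$ witnesses, apart from finitely many elements, that $y_p$ skips $(\alpha_i,\gamma_i^l]$ for all $i<r$ and $l<\omega$, and that it skips $(\varepsilon_i,\alpha_{i+1}]$ for all $i\in I$.

Let $E$ consist of those $\varepsilon_i$ for which $\alpha_{i+1}$ is a limit ordinal. They all have cofinality $\omega$. Any interval $(\gamma,\delta]$ with $\gamma\geq\sigma$ that misses $E$ is a finite union of subintervals of the intervals just listed. By Lemma \ref{limit}, $y_p$ belongs to $L$ and is a cluster point of $\FF$.
\end{proof}

We now drop the assumption $(*)$ and put the pieces together.

\begin{theorem} \label{main}
There is a normal linearly Lindel\"of space that is not Lindel\"of, unless $\mathfrak{d}=\aleph_2$ and $\mathfrak{c}=\aleph_3$.
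\end{theorem}

\begin{proof}
If $(*)$ fails, then $\cf([\mu]^\omega,\subset)>\lambda$, and we apply Theorem \ref{sh} (1) and Theorem \ref{ek}. So assume $(*)$. By Theorem \ref{transfer}, we need a coded, rich, Lindel\"of family of hulls.

If $\mathfrak{d}=\mathfrak{c}$, there is a P-point by Ketonen's theorem \cite{Ke}. If $\mathfrak{d}=\aleph_1$, take a dominating family $\{g_\alpha:\alpha<\omega_1\}$ and an almost decreasing sequence of infinite sets $A_\alpha\subset\omega$ with $|A_\alpha\cap g_\alpha(l)|\leq l$ for all $l$. These sets and the cofinite sets generate a rapid P-filter. In both cases Theorem \ref{filter} applies.

Finally, let $\aleph_1<\mathfrak{d}<\mathfrak{c}$. Either $\mathfrak{c}>\aleph_3$, and Theorem \ref{large} applies, or we are in the excluded case.
\end{proof}

\begin{corollary}
If $\mathfrak{c}\neq\aleph_3$, then there is a normal linearly Lindel\"of space that is not Lindel\"of.
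\end{corollary}

\begin{question}
Is there such a space if $\mathfrak{d}=\aleph_2$ and $\mathfrak{c}=\aleph_3$?
\end{question}

\section{Odds and ends} \label{OAE}

Recall that a space is \emph{weakly Lindel\"of} if each open cover has a countable subfamily whose union is dense. Our spaces fail even this property, although they are Lindel\"of near every point.

\begin{proposition}
The space $X$ of Theorem \ref{transfer} is zero-dimensional, locally Lindel\"of and collectionwise normal. It has Lindel\"of degree $\aleph_\omega$ and is not weakly Lindel\"of.
\end{proposition}

\begin{proof}
The sets $L\setminus V_\eta$, for $\eta<\mu$, are clopen, Lindel\"of and cover $X$. Any countably many of them miss some $V_\zeta\cap X$, which is a non-empty open set. So $X$ is locally Lindel\"of, is not weakly Lindel\"of, and has Lindel\"of degree at most $\aleph_\omega$. In a linearly Lindel\"of space, an open cover of size less than $\aleph_\omega$ has a countable subcover, so the degree is exactly $\aleph_\omega$. Discrete families in $X$ are countable, so normality gives collectionwise normality.
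\end{proof}

We conclude by recording what a model with no example would have to look like.

\begin{proposition} \label{rest}
Suppose that every normal linearly Lindel\"of space is Lindel\"of. Then:
\begin{enumerate}
\item $\mathfrak{d}=\aleph_2$, $\mathfrak{c}=\aleph_3$, and there is no good scale at $\aleph_\omega$;
\item there are no P-points and no rapid P-filters;
\item for every system $\langle K_{\beta,k}\rangle$ satisfying (K1) and (K2), some subset of $\lambda$ of size $\aleph_3$ has no uncountable $k$-homogeneous subset, for any $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (1) follows from Theorems \ref{main} and \ref{ek}, and it implies $(*)$. Item (2) then follows from Theorems \ref{transfer} and \ref{filter}.

For (3), note that the proof of Theorem \ref{large} uses (K3) only through Lemma \ref{hom}. If (3) failed, we could run that proof with a system for which the lemma holds for sets of size $\aleph_3$. Claim 3 would then bound the number of pieces by $\aleph_2$, while the last part of the proof would still produce $\mathfrak{c}=\aleph_3$ pieces.
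\end{proof}

Thus a positive answer to the following question, in ZFC, would remove the exception from Theorem \ref{main}.

\begin{question}
Is there a system satisfying (K1) and (K2) for which Lemma \ref{hom} holds with $\omega_3$ in place of $\omega_4$?
\end{question}

Lindel\"of subspaces of $X$ miss a neighbourhood of $\infty$. So $X$ is almost discretely Lindel\"of exactly when $\infty$ is in the closure of no discrete subset of $X$. We do not know whether this can be arranged.

\begin{question}
Is there, in ZFC, a normal almost discretely Lindel\"of space that is not Lindel\"of?
\end{question}

\end{document}
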